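\documentclass[12pt]{article}

\usepackage{tikz}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bb}{\mathcal{B}_{n}}
\newcommand{\cc}[1][n]{\{0,1\}^{#1}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\newcommand{\dist}{{\sf distance}}
\newcommand{\depth}{{\sf depth}}
\newcommand{\maxstretch}{{\sf maxStretch}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}[corollary]{Definition}
\newtheorem{claim}[corollary]{Claim}

\begin{document}

\title{A Short Proof that the Boolean Cube and the \\ Hamming Ball are Bi-Lipschitz Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Benjamini, Cohen and Shinkar: for even $n$, there is a bijection from $\cc$ onto $\{z \in \cc[n+1] \colon |z| > n/2\}$ that is $4$-Lipschitz in the Hamming distance and has a $5$-Lipschitz inverse.

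\medskip

The original proof partitions the cube into symmetric chains and evaluates the bijection and its inverse in nine cases. We need neither the partition nor the cases. We view a string as a walk, and observe that turning a down-step into an up-step never creates a new record low. This gives a single inequality, from which both constants follow.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n$ be an even integer. The Boolean cube $\cc$ and the Hamming ball $\bb = \{z \in \cc[n+1] \colon |z| > n/2\}$ have the same number of points, and one may ask how well a bijection between them can preserve the Hamming distance. For a mapping $f$ defined on either set, let
\[
\maxstretch(f) = \max \{ \dist(f(x),f(x')) \colon \dist(x,x') = 1 \},
\]
where $x$ and $x'$ range over the domain of $f$.

Lovett and Viola~\cite{LV12}, who were interested in lower bounds for sampling by small-depth circuits, asked for a proof that every bijection from $\cc$ to $\bb$ stretches the edges by a large amount, even on average. Benjamini, Cohen and Shinkar~\cite{BCS16} showed that this is false, by constructing a bijection $\psi$ that has bounded stretch in both directions. For later work on Lipschitz bijections in the cube see~\cite{RS18,JS21}.

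The bijection of~\cite{BCS16} moves points along the symmetric chains of De~Bruijn, Tengbergen and Kruyswijk~\cite{BTK51}, which are computed by a marking algorithm. Its analysis uses the fact that the order of marking does not matter in order to reduce every edge to a normal form with four parameters. The images of the two endpoints are then written out, in four cases for $\psi$ and in five more for $\psi^{-1}$. Rao and Shinkar~\cite[Lemma~2.1]{RS18} extracted from this argument a general statement on the distance between neighboring chains. Their proof uses the same reduction followed by three cases, and yields the constant $11$ for an extension of $\psi^{-1}$. We are not aware of an earlier proof that avoids this route.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{BCS16}, with the original constants.

\begin{theorem}[Main theorem, \cite{BCS16}]\label{thm:main}
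Let $n$ be even. Then some bijection $\psi \colon \cc \to \bb$ satisfies both $\maxstretch(\psi) \le 4$ and $\maxstretch(\psi^{-1}) \le 5$.
\end{theorem}

\noindent
Any two points of $\bb$ are joined by a shortest path of $\cc[n+1]$ that passes through their bitwise OR, and such a path stays in $\bb$. The triangle inequality therefore extends both bounds from edges to arbitrary pairs.

\begin{corollary}
The bijection of Theorem~\ref{thm:main} satisfies, for all $x,x' \in \cc$,
\[
\tfrac15 \cdot \dist(x,x') \le \dist(\psi(x),\psi(x')) \le 4 \cdot \dist(x,x').
\]
\end{corollary}

\subsection{Proof Overview}

Read a string as a walk that goes up at each $1$ and down at each $0$. We work with one operator, $L_s$, which flips the steps at which the walk sets a record low below level $-s$. The bijection applies $L_s$ with $s$ equal to half the depth of the walk, and stores the parity of the depth in the extra bit.

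Two facts drive the proof. First, changing a $0$ into a $1$ can destroy records but cannot create them. The sets of flipped steps at the two ends of an edge are thus \emph{nested}, so to compare them we only need their sizes, and never need to locate their elements. Second, $L_s$ is undone by an operator of the same kind applied to the walk read backwards. Hence the estimate for the bijection also serves for its inverse.

\paragraph{Sources of the ideas.}
The bijection itself is that of~\cite{BCS16}, in a different description (see Section~\ref{sec:remarks}). The operator $L_0$ is Pitman's transform~\cite{Pit75}. Flipping the first passages of a walk, and recovering them as last passages, is a classical device in lattice path counting (see, e.g.,~\cite{EK99}), and Claim~\ref{claim:undo} below is a version of it. Deducing an $\ell_1$ bound from monotonicity and a count is in the spirit of Crandall and Tartar~\cite{CT80}. Our contribution is the estimate in Claim~\ref{claim:stable} and its use in both directions. The proof does not rely on any of the cited results.

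\section{Proof of the Main Theorem}\label{sec:proof}

Section~\ref{sec:lift} introduces the operator $L_s$ and proves the two facts above. Section~\ref{sec:psi} defines $\psi$ and finds its inverse, and Section~\ref{sec:stretch} bounds the stretch.

\subsection{Lifting a Walk}\label{sec:lift}

The \emph{walk} of $x \in \cc$ is the sequence of heights $h_t(x) = \sum_{i=1}^t (2x_i-1)$ for $t = 0,\dots,n$. Step $t$ is the step between times $t-1$ and $t$. We put $\depth(x) = -\min_t h_t(x)$, which is nonnegative since $h_0(x)=0$.

\begin{definition}
For an integer $s \ge 0$, the set of \emph{records of $x$ below $-s$} is
\[
R_s(x) = \{ t \in [n] \colon h_t(x) < -s, \text{ and } h_t(x) < h_u(x) \text{ for all } 0 \le u < t \}.
\]
The \emph{lift} $L_s(x)$ is obtained from $x$ by flipping the bits in $R_s(x)$.
\end{definition}

\noindent
The elements of $R_s(x)$ are the times of the first visits to the levels $-s-1,\dots,-\depth(x)$. In particular, all the flipped bits are zeros of $x$, and
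\begin{equation}\label{eq:size}
|R_s(x)| = \max\{\depth(x)-s,\,0\}.
\end{equation}

\begin{claim}\label{claim:stable}
Let $x,x' \in \cc$ differ in at most one bit, and let $\delta = |\depth(x)-\depth(x')|$. Then $\delta \le 2$, and for all integers $s,s' \ge 0$,
\[
\dist(L_s(x),L_{s'}(x')) \le 1 + \delta + |s-s'|.
\]
\end{claim}

\begin{proof}
By symmetry we may assume that $x \le x'$ coordinatewise. Then $h_t(x')-h_t(x)$ is nondecreasing in $t$ and takes values in $\{0,2\}$, so $\delta \le 2$. Moreover, if $t \in R_s(x')$ then
\[
h_t(x) \le h_t(x') < -s
\quad\text{and}\quad
h_t(x)-h_u(x) \le h_t(x')-h_u(x') < 0 \ \text{ for all } u<t.
\]
Thus $R_s(x') \subseteq R_s(x)$, and by Equation~\eqref{eq:size} these sets differ in at most $\delta$ elements. The sets $R_s(x')$ and $R_{s'}(x')$ are nested as well, so by Equation~\eqref{eq:size} they differ in at most $|s-s'|$ elements. Adding the bit in which $x$ and $x'$ may differ gives the bound.
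\end{proof}

\noindent
The \emph{mirror image} of $x$ is $x^* = (1-x_n,\dots,1-x_1)$. Mirroring is an involution and preserves distances. It reads the walk backwards, in the sense that
\begin{equation}\label{eq:mirror}
h_t(x^*) = h_{n-t}(x) - h_n(x).
\end{equation}

\begin{claim}\label{claim:undo}
Let $x \in \cc$ and $0 \le s \le \depth(x)$. Put $y = L_s(x)$ and $b = h_n(x)+\depth(x) \ge 0$. Then $L_b(y^*) = x^*$.
\end{claim}

\begin{proof}
Let $t_1 < \dots < t_r$ be the elements of $R_s(x)$, where $r = \depth(x)-s$. Cut $\{0,\dots,n\}$ just before each $t_j$, to obtain consecutive intervals $I_0,\dots,I_r$. Since $t_j$ is the time of the first visit to $-s-j$, the minimum of the walk of $x$ on $I_j$ is $-s-j$, and for $j<r$ it is attained at the right endpoint of $I_j$. On $I_j$ the walk of $y$ is higher by exactly $2j$, so its minimum there is $j-s$.

Now follow the walk of $y$ from right to left (see Figure~\ref{fig:lift}). On $I_r$ it does not go below $r-s$. As it enters each of $I_{r-1},\dots,I_0$ it sets a record below $r-s$, and it gets no lower inside that interval. Its records below $r-s$ are therefore set precisely by the steps $t_r,\dots,t_1$.

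By Equation~\eqref{eq:mirror}, this backward walk becomes the walk of $y^*$ once we subtract $h_n(y) = h_n(x)+2r$. Step $t$ becomes step $n+1-t$, and level $r-s$ becomes level $-(h_n(x)+r+s) = -b$. Hence $R_b(y^*) = \{n+1-t_j \colon 1 \le j \le r\}$, which is the set of coordinates where $y^*$ and $x^*$ differ.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.52]
\draw[dashed] (0,-2) -- (10,-2);
\node[left] at (0,-2) {$-s$};
\draw (0,0)--(1,-1)--(2,-2)--(3,-1)--(4,-2)--(5,-3)--(6,-2)--(7,-3)--(8,-4)--(9,-3)--(10,-2);
\draw[line width=2.4pt] (4,-2)--(5,-3) (7,-3)--(8,-4);
\node at (5,-5) {$x = 0010010011$};
\begin{scope}[xshift=13cm]
\draw[dashed] (0,0) -- (10,0);
\node[right] at (10,0) {$r-s$};
\draw (0,0)--(1,-1)--(2,-2)--(3,-1)--(4,-2)--(5,-1)--(6,0)--(7,-1)--(8,0)--(9,1)--(10,2);
\draw[line width=2.4pt] (4,-2)--(5,-1) (7,-1)--(8,0);
\node at (5,-5) {$y = L_2(x) = 0010110111$};
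\end{scope}
\end{tikzpicture}
\caption{A lift with $s=r=2$. The bold steps set the records below the dashed line, when $x$ is read forwards and when $y$ is read backwards.}
\label{fig:lift}
\end{figure}

\subsection{The Bijection $\boldsymbol{\psi}$}\label{sec:psi}

Given $x \in \cc$, write $d = \depth(x)$, and let $\eps = 1$ if $d$ is even and $\eps = 0$ if $d$ is odd. With $\circ$ denoting concatenation, define
\[
\psi(x) = L_{\floor{d/2}}(x) \circ \eps.
\]

\begin{claim}\label{claim:bijection}
For even $n$, the mapping $\psi$ takes $\cc$ bijectively onto $\bb$. For $y \circ \eps \in \bb$,
\begin{equation}\label{eq:inverse}
\psi^{-1}(y \circ \eps) = \big(L_b(y^*)\big)^*, \qquad \text{where } b = 2|y|+\eps-n-1 \ge 0.
\end{equation}
\end{claim}

\begin{proof}
Let $\psi(x) = y \circ \eps$ and $d = \depth(x)$. The lift flips $\ceil{d/2}$ zeros, so
\[
2|y|-n = h_n(y) = h_n(x) + 2\ceil{d/2} = h_n(x)+d+1-\eps.
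\]
Thus $2|y|+\eps-n-1$ equals $h_n(x)+d$, the number $b$ of Claim~\ref{claim:undo}. Since $b \ge 0$, we get $|y|+\eps > n/2$, that is, $\psi(x) \in \bb$. By Claim~\ref{claim:undo}, the formula in Equation~\eqref{eq:inverse} recovers $x$ from $\psi(x)$, so $\psi$ is injective. Finally, $n+1$ is odd, so flipping all the bits exchanges $\bb$ with its complement. Hence $|\bb| = 2^n$, and $\psi$ is onto.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:stretch}

\begin{proof}
Let $x,x' \in \cc$ be adjacent. Their depths $d,d'$ differ by some $\delta \le 2$, so $\floor{d/2}$ and $\floor{d'/2}$ differ by at most $1$. The last bits of $\psi(x)$ and $\psi(x')$ differ only if $\delta$ is odd. By Claim~\ref{claim:stable},
\[
\dist(\psi(x),\psi(x')) \le (1+\delta+1) + (\delta \bmod 2) \le 4.
\]
Next, let $y \circ \eps$ and $y' \circ \eps'$ be adjacent points of $\bb$. Then $y^*$ and $(y')^*$ differ in at most one bit, and the corresponding numbers $b,b'$ in Equation~\eqref{eq:inverse} differ by at most $2$. Since mirroring preserves distances, Claim~\ref{claim:stable} gives
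\[
\dist(\psi^{-1}(y \circ \eps),\psi^{-1}(y' \circ \eps')) \le 1+2+2 = 5. \qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\subsubsection*{Relation to symmetric chains.}

The chains of~\cite{BTK51} can be described by matching each $1$ with a later $0$ in the manner of parentheses~\cite{GK76}. The unmatched zeros of $x$ are then exactly the elements of $R_0(x)$. If there are $d$ of them, the bijection of~\cite{BCS16} flips the last $\ceil{d/2}$ and appends $1$ or $0$ according to whether $d$ is even or odd. It therefore coincides with $\psi$, and the further results of that paper, such as computability in $\mathbf{TC^0}$, concern the same mapping.

\subsubsection*{Tightness of the analysis.}

Both bounds are attained by $\psi$. The edge between $0100$ and $0110$ is mapped to $01011$ and $11100$, which are at distance $4$. The strings $00110000$ and $00001011$, which are at distance $5$, are mapped to the adjacent points $001100111$ and $001110111$. Whether another bijection has better constants is asked in~\cite{BCS16}, and our argument does not decide this.

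\subsubsection*{A bijection with stretch $\boldsymbol{3}$.}

A second bijection $\phi \colon \cc \to \bb$ is defined in~\cite[Theorem~2]{BCS16}, where its stretch is stated to be $3$ and the proof is omitted. In our notation, $\phi(x) = x \circ 0$ if $|x| > n/2$, and otherwise $\phi(x) = L_b(x) \circ 1$ with $b = h_n(x)+\depth(x)$. The upper bound follows at once from Claim~\ref{claim:stable}. Along an upward edge whose endpoints both have weight at most $n/2$, the depth drops by $\delta$ and $b$ grows by $2-\delta$, so the stretch is at most $1+\delta+(2-\delta) = 3$. On all other edges $\phi$ leaves the first $n$ bits of both endpoints unchanged, so the stretch is at most $2$.

\end{document}
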